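\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title[Tangent lines and boundary-driven drift-diffusions]{A
  tangent-line proof of the entropy identities for boundary-driven
  nonlinear drift-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a simpler proof of the theorem of Bodineau, Lebowitz, Mouhot
  and Villani on Lyapunov functionals for nonlinear drift-diffusion
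  equations driven by Dirichlet data. The proof subtracts a tangent
  line from the convex function generating the functional. The
  remainder has a double zero, so the drift never enters the
  calculation. One argument gives the exact dissipation of both
  families of functionals, and shows that the reversibility assumed
  for the second family can be weakened to stationarity. We also
  recover the exponential relaxation of the porous medium equation,
  and extend the identities to bounded solutions of finite energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting}

Let $\Om$ be an open subset of a Riemannian manifold $M$, possibly $M$
itself. We write $\mathrm dx$ for the volume, and we identify measures
with their densities and covectors with vectors. Given a vector field
$E$ and a \emph{diffusion matrix} $A$ with $\langle Av,v\rangle\ge0$,
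not necessarily symmetric or invertible, we set
\[
  Ju := A\nabla u+Eu, \qquad \cL u := \dive Ju .
\]
Let $\nu$ be a reference measure and $\sigma:\R_+\to\R_+$ a continuous
non-decreasing function. Following \cite{BLMV}, we study non-negative
solutions of
\begin{equation}\label{eq:main}
  \partial_t(f\nu)=\cL\big(\sigma(f)\nu\big), \qquad
  f_{|t=0}=f_0, \qquad f_{|\partial\Om}=f_b>0,
\end{equation}
and we suppose given a steady state $f_\infty$:
\[
  \cL\big(\sigma(f_\infty)\nu\big)=0, \qquad
  f_{\infty|\partial\Om}=f_b .
\]
A measure $\pi$ is \emph{stationary} if $\cL\pi=0$, and
\emph{reversible} if $J\pi=0$. The measure $\sigma(f_\infty)\nu$ is
stationary, but the boundary data usually force a current through it.

As in \cite{BLMV}, solutions are smooth unless stated otherwise. It is
enough that, up to the boundary, $A$ and $E$ be $C^1$, $\nu$ and
$\sigma(f_\infty)$ be $C^2$, and $f$, $\partial_tf$ and the first two
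space derivatives of $\sigma(f)$ be continuous in $(t,x)$. We first
take $\overline\Om$ compact, with a Lipschitz or empty boundary.
Unbounded domains and non-smooth solutions, for which \cite{BLMV}
leaves the limiting arguments implicit, are treated in
Section~\ref{sec:ext}.

\subsection{The main results}

Let $\Phi:\R_+\to\R_+$ and $\Psi:\R\to\R_+$ be convex and $C^2$, with
$\Phi(1)=\Phi'(1)=0$ and $\Psi'(0)=0$. The \emph{relative
$\Phi$-entropy} and the \emph{relative $\Psi$-entrophy} of \cite{BLMV}
are
\begin{align*}
  H_\Phi(f|f_\infty) &:= \int_\Om\int_{f_\infty}^{f}
  \Phi'\Big(\frac{\sigma(s)}{\sigma(f_\infty)}\Big)\dd s\dd\nu,\\
  N_\Psi(f|f_\infty) &:= \int_\Om\int_{f_\infty}^{f}
  \Psi'\big(\sigma(s)-\sigma(f_\infty)\big)\dd s\dd\nu .
\end{align*}
The first definition presupposes $\sigma(f_\infty)>0$. We write
\[
  h:=\frac{\sigma(f)}{\sigma(f_\infty)},\qquad
  g:=\sigma(f)-\sigma(f_\infty).
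\]

\begin{theorem}\label{thm:1}
  Every solution of \eqref{eq:main} satisfies
  \[
    \dt H_\Phi(f_t|f_\infty) = -\int_\Om\Phi''(h)\,
    \langle A\nabla h,\nabla h\rangle\,\sigma(f_\infty)\dd\nu\le0 .
  \]
  If $\nu$ is stationary, in particular if it is reversible, then also
  \[
    \dt N_\Psi(f_t|f_\infty) = -\int_\Om\Psi''(g)\,
    \langle A\nabla g,\nabla g\rangle\dd\nu\le0 .
  \]
\end{theorem}

This is \cite[Theorem 1.4]{BLMV}, where the second identity is stated
for reversible $\nu$. Its application \cite[Theorem 1.6]{BLMV}
concerns the porous medium equation on a bounded domain
$\Om\subset\R^d$,
\begin{equation}\label{eq:pme}
  \partial_tf=\Delta(f^m),\qquad f_{|t=0}=f_0,\qquad
  f_{|\partial\Om}=f_b,\qquad m\ge1,
\end{equation}
with $f_b$ between two positive constants. Here $f_\infty^m$ is the
harmonic extension of $f_b^m$, so that
$\kappa:=\inf f_\infty\ge\inf f_b>0$.

\begin{theorem}\label{thm:2}
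  Let $\Psi(z)=z^2/2$ and $\lambda:=\lambda_D\kappa^{m-1}$, where
  $\lambda_D$ is the first Dirichlet eigenvalue of $\Om$. Along a
  bounded solution of \eqref{eq:pme}, the function
  $N(t):=N_\Psi(f_t|f_\infty)$ satisfies $N'\le-\lambda N$ and
  \[
    \frac1{m+1}\int_\Om|f_t-f_\infty|^{m+1}\dd x
    \le N(t)\le e^{-\lambda t}N(0).
  \]
\end{theorem}

\subsection{Heuristic for the proof}

We look for a local balance law, and such a law is linear in the
generating function. For an affine generating function it is just a
combination of the evolution equation and the stationary equation. At
any given point we are therefore free to subtract a tangent line. What
is left vanishes there together with its gradient, so $\cL$ acts on it
through its second-order part alone. This is why the dissipation
contains $A$, but neither $E$ nor the stationary current.

\subsection{Some references on the entropy identities}

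For $\Phi(z)=z\ln z-z+1$, the functional $H_\Phi$ is the large
deviation functional of the zero range process found in \cite{BDGJL}.
The two general families and both theorems are due to Bodineau,
Lebowitz, Mouhot and Villani \cite{BLMV}. Discrete versions are proved
in \cite{FH,CH}, and related functionals for confined equations in the
whole space are studied in \cite{ACM}.

The proof in \cite{BLMV} expands the operator by the Leibniz rule into
a diffusion term and a transport term, and integrates each by parts.
It then makes a separate computation for $N_\Psi$. The shortest proof
we know of is that of Filbet and Herda \cite[Proposition 1.3]{FH},
written for $H_\Phi$ and $A=\mathrm{Id}$. It rewrites the equation in
terms of $h$ and the stationary current, integrates by parts, turns
the transport term into a gradient by means of the auxiliary function
$s\Phi'(s)-\Phi(s)$, and integrates by parts again.

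These proofs are already short, and their work consists in producing a
transport term and then cancelling it. The proof below removes that
work. It has no splitting of the operator, no transport term and no
second computation for $N_\Psi$. It uses a Taylor expansion at one
point, and the divergence theorem once.

The ingredients are classical. Subtracting a tangent line is the
device behind Jensen's inequality and pointwise convexity inequalities
of C\'ordoba--C\'ordoba type \cite{CC}. The identity \eqref{eq:key} to
which it leads is the diffusion chain rule of \cite{BE} for the
operator $z\mapsto\pi^{-1}\cL(z\pi)$. For linear equations, local
balance laws such as \eqref{eq:local} underlie the general relative
entropy method of Michel, Mischler and Perthame \cite{MMP}. The
treatment of the time derivative in Section~\ref{sec:ext} follows the
convexity argument of Alt and Luckhaus \cite{AL}. Our contribution is
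the reduction of the whole of Theorem~\ref{thm:1} to the tangent-line
argument. No result of the cited papers is used without proof.

\subsection{Plan of the paper}

Section~\ref{sec:1} contains the proof of Theorem~\ref{thm:1}, and
Section~\ref{sec:2} that of Theorem~\ref{thm:2}.
Section~\ref{sec:ext} relaxes the compactness and smoothness
assumptions.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

Take $(w,F)=(\sigma(f_\infty),\Phi(1+\cdot))$ for the first identity
and $(w,F)=(1,\Psi-\Psi(0))$ for the second. Put $\pi=w\nu$ and
$z=g/w$, so that $z=h-1$ or $z=g$. In both cases the hypotheses give
\[
  \cL\pi=0,\qquad \nu\,\partial_tf=\cL(z\pi),\qquad
  z_{|\partial\Om}=0,\qquad F(0)=F'(0)=0,
\]
and the functional is $\cH(f)=\int_\Om\eta\dd x$, where
\begin{equation}\label{eq:eta}
  \eta:=\nu\int_{f_\infty}^{f}
  F'\Big(\frac{\sigma(s)-\sigma(f_\infty)}{w}\Big)\dd s,
  \qquad \partial_t\eta=F'(z)\,\cL(z\pi).
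\end{equation}

Fix a time and a point $x_0$. Let $s\mapsto as+b$ be the tangent line
to $F$ at $z(x_0)$, so that $a=F'(z(x_0))$, and define $R$ by
\begin{equation}\label{eq:tangent}
  F(z)\pi = a\,z\pi+b\,\pi+R .
\end{equation}
In a chart centred at $x_0$, Taylor's formula gives
\[
  R(x)=\tfrac12F''(z(x_0))\,\pi(x_0)\,
  \big(\partial_iz(x_0)\,x^i\big)^2+o(|x|^2).
\]
Since $R$ is $C^2$ and $\cL$ equals $A^{ij}\partial_i\partial_j$ plus
terms of lower order, it follows that
$\cL R=F''(z)\langle A\nabla z,\nabla z\rangle\pi$ at $x_0$. Now apply
$\cL$ to \eqref{eq:tangent}. As $a$ and $b$ are constants and
$\cL\pi=0$, we find at $x_0$, hence at every point,
\begin{equation}\label{eq:key}
  \cL\big(F(z)\pi\big)=F'(z)\,\cL(z\pi)
  +F''(z)\,\langle A\nabla z,\nabla z\rangle\,\pi .
\end{equation}

On $\partial\Om$ we have $F(z)=F'(z)=0$, so $F(z)\pi$ vanishes there
together with its gradient. By the divergence theorem, the left-hand
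side of \eqref{eq:key} has integral zero. In view of \eqref{eq:eta},
this says that
\begin{equation}\label{eq:result}
  \dt\cH(f_t)=-D(z_t),\qquad
  D(z):=\int_\Om F''(z)\,\langle A\nabla z,\nabla z\rangle\dd\pi\ge0,
\end{equation}
which is the theorem. \qed

\begin{remarks}
The following variants are not needed for Theorem~\ref{thm:1}.
\begin{enumerate}
\item The no-flux conditions of \cite[Remark 1.1]{BLMV}, and mixed
  conditions, are covered as well. Taking $x_0\in\partial\Om$ in
  \eqref{eq:tangent} gives $J(F(z)\pi)=aJ(z\pi)+bJ\pi$ at $x_0$. So
  the normal flux of $F(z)\pi$ vanishes wherever those of $z\pi$ and
  $\pi$ do. For $\pi=\nu$ the condition on $\pi$ follows from
  reversibility.
\item The function $z\ln z-z+1$ is not $C^2$ at $0$, which matters
  only if $h$ vanishes. In that case use functions $\Phi_k$ whose
  second derivatives vanish near $0$ and increase to $\Phi''$ on
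  $(0,\infty)$. The identity $\cH(f_t)+\int_0^tD=\cH(f_0)$ passes to
  the limit by monotone convergence, with $D$ integrated over
  $\{h>0\}$.
\item Let $\cL u(x)=\int[K(y,x)u(y)-K(x,y)u(x)]\dd y$ be a jump
  operator. Since $R\ge0$ and $R(x_0)=0$, we get
  $\cL R(x_0)=\int K(y,x_0)R(y)\dd y\ge0$. With this one change, the
  proof gives both identities of \cite[Section 5]{BLMV} for kernels
  with a density, under the integrability assumed there.
\end{enumerate}
\end{remarks}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

As in \cite{BLMV}, we combine Theorem~\ref{thm:1} with the Poincar\'e
inequality for $g=f^m-f_\infty^m$. Monotonicity replaces the case
analysis made there. Since $|y^m-1|\ge|y-1|$ for $y\ge0$, we have
$|g|\ge\kappa^{m-1}|f-f_\infty|$. Hence
\begin{align*}
  N=\int_\Om\int_{f_\infty}^f(s^m-f_\infty^m)\dd s\dd x
  &\le\int_\Om|f-f_\infty|\,|g|\dd x\\
  &\le\kappa^{1-m}\int_\Om g^2\dd x
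  \le\frac1\lambda\int_\Om|\nabla g|^2\dd x=-\frac{N'}\lambda ,
\end{align*}
and $e^{\lambda t}N(t)$ is non-increasing. The lower bound on $N$
follows by integrating $|s^m-f_\infty^m|\ge|s-f_\infty|^m$. \qed

\section{Unbounded domains and weak solutions}\label{sec:ext}

In this section we supply two limiting arguments, which the proofs in
\cite{BLMV} and \cite[Proposition 1.3]{FH} would equally require. We
keep the notation of Section~\ref{sec:1}, so both functionals are
again treated together.

\subsection{Unbounded domains}

The derivation of \eqref{eq:key} is local. On any $\Om$, a smooth
solution therefore satisfies
\begin{equation}\label{eq:local}
  \partial_t\eta+F''(z)\,\langle A\nabla z,\nabla z\rangle\,\pi
  =\dive J\big(F(z)\pi\big).
\end{equation}
The flux on the right is the sum of those whose boundary terms are
discarded in \cite{BLMV}, where it is thus understood to contribute
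nothing at infinity. Here is a sufficient condition.

\begin{proposition}
  Let $M$ be complete and $\partial\Om$ locally Lipschitz. If
  $\cH(f_0)<\infty$ and $J(F(z)\pi)$ is integrable on
  $(0,T)\times\Om$, then \eqref{eq:result} holds in the sense of
  distributions on $(0,T)$.
\end{proposition}

\begin{proof}
  Fix $o\in M$ and let $\chi_r=\min\{1,(2-d(o,\cdot)/r)_+\}$.
  Integrate \eqref{eq:local} against $\chi_r$ over $(0,t)\times\Om$.
  The flux vanishes on $\partial\Om$ and $|\nabla\chi_r|\le1/r$, so
  the right-hand side contributes $O(1/r)$. Since $\eta\ge0$, monotone
  convergence gives $\cH(f_t)+\int_0^tD(z_s)\dd s=\cH(f_0)$.
\end{proof}

\subsection{Weak solutions}

Now $\Om$ is any open set. We ask that $A,E$ be $C^1$ and $\pi$ be
$C^2$ in its interior, and that $A$, $E$, $\pi$, $\nabla\pi$ be
bounded. Then $\zeta\mapsto\cL(\zeta\pi)$ is continuous from
$H^1_0(\Om)$ to its dual $H^{-1}(\Om)$. We write $(\cdot,\cdot)$ for
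the duality and put $u_t=(f_t-f_\infty)\nu$, with $u_0\in L^2(\Om)$.

We call $f$ a \emph{bounded weak solution} if
$\partial_tu=\cL(z\pi)$ in the sense of distributions and
\[
  z\in L^\infty((0,T)\times\Om)\cap L^2(0,T;H^1_0(\Om)),\qquad
  u\in L^2((0,T)\times\Om).
\]
Then $u\in H^1(0,T;H^{-1})$, and the initial condition is imposed in
$H^{-1}$. If $\overline\Om$ is compact and the data are smooth, or in
the setting of \eqref{eq:pme}, the displayed conditions hold as soon
as $f\in L^\infty$ and $g\in L^2(0,T;H^1_0)$. This is the usual weak
form of the Dirichlet condition.

\begin{proposition}
  A bounded weak solution satisfies \eqref{eq:result} in the sense of
  distributions on $(0,T)$, and the continuous representative of
  $t\mapsto\cH(f_t)$ has a limit at most $\cH(f_0)$ as $t\downarrow0$.
  Consequently Theorems~\ref{thm:1} and~\ref{thm:2} hold for such
  solutions, with derivatives in the sense of distributions and
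  pointwise bounds for almost every $t$.
\end{proposition}

\begin{proof}
  If necessary, extend $F$ to a convex $C^2$ function on $\R$. The
  identity \eqref{eq:key} holds with any $C^2$ function $\zeta$ in
  place of $z$. For $\zeta\in C_c^\infty(\Om)$ it integrates to
  \begin{equation}\label{eq:static}
    \big(\cL(\zeta\pi),F'(\zeta)\big)=-D(\zeta).
  \end{equation}
  A bounded $\zeta\in H^1_0$ is the limit, in $H^1$ and almost
  everywhere, of a uniformly bounded sequence $\zeta_k\in C_c^\infty$.
  By dominated convergence, $F'(\zeta_k)\to F'(\zeta)$ in $H^1_0$ and
  $D(\zeta_k)\to D(\zeta)$. So \eqref{eq:static} holds for
  $\zeta=z_t$, for almost every $t$.

  Let $p=F'(z)\in L^2(0,T;H^1_0)$. The integrand defining $\eta$ is
  non-decreasing in $s$. Hence $0\le\cH(f_t)\le(u_t,p_t)$, so that
  $\cH(f_t)$ is integrable in time, and
  \[
    (u_{t+\eps}-u_t,\,p_t)\le\cH(f_{t+\eps})-\cH(f_t)
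    \le(u_{t+\eps}-u_t,\,p_{t+\eps}).
  \]
  As $\eps\downarrow0$, we have $(u_{\cdot+\eps}-u)/\eps\to\cL(z\pi)$
  in $L^2_{\rm loc}(0,T;H^{-1})$ and $p_{\cdot+\eps}\to p$ in
  $L^2_{\rm loc}(0,T;H^1_0)$. After division by $\eps$, both outer
  terms thus tend to $-D(z_t)$ in $L^1_{\rm loc}(0,T)$, by
  \eqref{eq:static}. This proves \eqref{eq:result}.

  The same monotonicity gives $\cH(f_t)\le\cH(f_0)+(u_t-u_0,p_t)$. By
  the Cauchy--Schwarz inequality, the mean of the last term over
  $(0,\eps)$ is at most
  $\|\partial_tu\|_{L^2(0,\eps;H^{-1})}\|p\|_{L^2(0,\eps;H^1_0)}$,
  which tends to $0$. This proves the claim at $t=0$, and
  Section~\ref{sec:2} now applies unchanged.
\end{proof}

\begin{remark}
  Since $A$ may degenerate, the ``solutions in $L^\infty$'' of
  \cite[Theorem 1.4]{BLMV} must be read with some regularity, such as
  the smoothness assumed there or the energy condition above. Take
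  $\Om=M=\R/\mathbb Z$, $A=0$, $E=-1$, $\nu=f_\infty=1$ and
  $\sigma(s)=s^2/2$, which gives Burgers' equation. Let
  $[y]\in[-\frac12,\frac12)$ denote the representative of $y$ modulo
  $1$. The sawtooth $f=1+[x-t]/(1+t)$ is a bounded distributional
  solution. For $\Phi(z)=(z-1)^2/2$ it has
  $H_\Phi(f_t|f_\infty)=\frac1{12}(1+t)^{-2}$, which is not constant
  although $A=0$.
\end{remark}

\end{document}
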